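\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\partial}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\T}{\mathcal T}
\newcommand{\calO}{\mathcal O}
\newcommand{\calU}{\mathcal U}
\newcommand{\frkM}{\mathfrak M}
\newcommand{\ov}{\overline}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inc}{\mathrm{in}}

\title[BGK in a slab, from Coulomb to hard spheres]{Global large-data solutions for the BGK equation in a slab, from Coulomb to hard-sphere collision frequencies}
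\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We prove global existence for the Bhatnagar--Gross--Krook equation in a slab with collision frequency $\rho\theta^\kappa$, for every $\kappa\in[-\frac32,\frac12]$. This is the whole range given by inverse power laws, with the Coulomb and hard-sphere endpoints included. The data are only required to have finite mass, energy, and entropy. Each wall carries an inflow or a Maxwell condition, and the walls may differ in temperature and tangential velocity. The solutions are renormalized, are continuous in the energy norm, and satisfy exact global balances of mass, momentum, and energy. For $\kappa>-1$ the equation also holds without renormalization, and for hard spheres the gain and loss terms are separately integrable. The result extends a theorem of Choi and Song for $\kappa=0$ and strengthens its conclusion in that case. The proof uses a Bony functional with an exponential weight in the mass coordinate, an interaction estimate which excludes concentration of collisions, and a corrected energy weight adapted to low temperatures.
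\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The BGK equation with a state dependent collision frequency}

In the relaxation model of Bhatnagar, Gross, and Krook \cite{BGK54}, the law of interaction between molecules enters only through the collision frequency. Choi and Song \cite{CS26} recently constructed global solutions in a slab, for all data of finite mass, energy, and entropy, when this frequency equals the density. That choice describes Maxwell molecules. Here we treat all inverse power laws under the same assumptions on the data.

Let $I=(-\frac12,\frac12)$ and $\calO=I\times\R^3$. We write $v=(v_1,\ov v)$ with $\ov v\in\R^2$, and $\T=\p_t+v_1\p_x$. The problem is
\begin{equation}\label{eq:bgk}
\T f=Q(f):=\nu(\rho,u,\theta)(M[f]-f)\quad\text{in }(0,\infty)\times\calO,\qquad f|_{t=0}=f_0,
\end{equation}
where $u=(u_1,\ov u)$ and
\[
(\rho,\rho u,3\rho\theta)=\int_{\R^3}(1,v,|v-u|^2)f\dd v,\qquad
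M[f]=\frac{\rho}{(2\pi\theta)^{3/2}}\exp\Big(-\frac{|v-u|^2}{2\theta}\Big).
\]
For an integrable $f$, the condition $\rho>0$ forces $\theta>0$. Where $\rho=0$, we put $\nu=0$ and $M[f]=0$.

\subsection{Power laws and the Boltzmann collision frequency}

For a cutoff Boltzmann kernel homogeneous of degree $\gamma\in(-3,1]$ in the relative velocity, the mean collision frequency of a Maxwellian is a multiple of $\rho\theta^{\gamma/2}$. The corresponding BGK rates are
\[
\nu=\rho\theta^\kappa,\qquad \kappa=\gamma/2 .
\]
Hard spheres give $\kappa=\frac12$, Maxwell molecules give $\kappa=0$, and the Coulomb rate $\rho\theta^{-3/2}$ is the limiting case.

We shall need only an upper bound. Throughout, $\nu$ is continuous on $\calU=(0,\infty)\times\R^3\times(0,\infty)$ and
\begin{equation}\label{eq:nu}
0\le\nu(\rho,u,\theta)\le C_\nu(1+\rho+\rho\theta^\kappa)\qquad\text{for some }\kappa\in[-\tfrac32,\tfrac12].
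\end{equation}
We set $\kappa_-=\max\{-\kappa,0\}$. When $\kappa<0$, mass, energy, and entropy do not even control $\nu$ in $L^1_{\rm loc}$.

\subsection{Previous results}

For constant $\nu$, global existence for large data is due to Perthame \cite{Per89}, and uniqueness in weighted $L^\infty$ spaces to Perthame and Pulvirenti \cite{PP93}. Rates depending on density and temperature have been studied near equilibrium \cite{Yun10,LZ26} and near vacuum \cite{PY26}. The introduction of \cite{PY26} also reports a recent result of Yun on renormalized solutions with a physical collision frequency and data of finite mass, energy, and entropy. We have not had access to that work and cannot compare its setting with ours.

The closest result is \cite[Theorem 1.1]{CS26}. For $\nu=\rho$ it gives renormalized solutions in the sense of DiPerna and Lions \cite{DL89}, either with inflow at both walls or with Maxwell reflection for one common wall Maxwellian. Its proof bounds $\iint\nu\rho\theta$ by combining a Bony estimate with the transverse energy balance, and then propagates a convex energy weight satisfying $\Phi''(z)\le C/z$. We borrow both ideas, as well as the approximation scheme. At Maxwell walls, the traces in \cite{CS26} converge in the biting sense, following Mischler \cite{Mis10}, and the momentum and energy balances are left open.

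Interaction functionals in one space dimension go back to work on discrete velocity models, notably that of Bony \cite{Bon87}, and were adapted to the Boltzmann equation by Cercignani \cite{Cer92}. Together with entropy production, they give solutions without renormalization for suitable kernels \cite{CI96,Cer05}. For strong solutions, see \cite{BCP06,Wyn23}. Zhu \cite{Zhu26} recently combined an interaction identity with entropy estimates for the part of a solution lying above a Maxwellian, obtaining pointwise bounds for the hard-sphere Boltzmann equation in one space dimension. Our two uses of Lemma \ref{lem:cross} are close in spirit to these works. The use of entropy production against the singularity of soft potentials recalls Villani's $H$-solutions \cite{Vil98}.

\subsection{Main results}

Write $\jv^2=1+|v|^2$, $L^1_2=L^1(\calO,\jv^2\dd x\dd v)$, and $\Omega_T=(0,T)\times I$. We assume
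\begin{equation}\label{eq:data}
f_0\ge0,\qquad \iint_\calO f_0(\jv^2+|\log f_0|)\dd x\dd v<\infty .
\end{equation}
The walls are $x_l=-\frac12$ and $x_r=\frac12$, with outer normals $n_b=2x_b$ for $b\in\{l,r\}$. The trace of $f$ at $x_b$ is $f_b$. The symbols $\int_\out$ and $\int_\inc$ denote integration over $\{n_bv_1>0\}$ and $\{n_bv_1<0\}$. Each wall carries one of the following conditions.

\begin{enumerate}
\item[\textbf{(In)}] For incoming velocities, $f_b=g_b\ge0$, where
\[
\int_0^T\!\!\int_\inc g_b(\jv^2+|\log g_b|)|v_1|\dd v\dd t<\infty\quad\text{for all }T>0 .
\]
\item[\textbf{(Max)}] For incoming velocities,
\[
f_b(t,v)=(1-\alpha_b)f_b(t,-v_1,\ov v)+\alpha_b\frkM_b(v)J_b(t),\qquad J_b=\int_\out f_b|v_1|\dd v .
\]
Here $\alpha_b\in(0,1]$ and $\frkM_b=(2\pi\theta_b^2)^{-1}\exp\big(-(v_1^2+|\ov v-U_b|^2)/2\theta_b\big)$, with $\theta_b>0$ and $U_b\in\R^2$. In particular, $\int_\inc\frkM_b|v_1|\dd v=1$.
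\end{enumerate}

Let $\mathfrak B$ be the set of $\beta\in C^1([0,\infty))$ with $\beta(0)=0$ and $(1+z)\beta'(z)$ bounded.

\begin{definition}
A nonnegative $f\in C([0,\infty);L^1_2)$ with $f(0)=f_0$ is a \emph{renormalized solution} if $Q(f)/(1+f)\in L^1((0,T)\times\calO)$ for all $T$, and if there are traces $f_l,f_r$ obeying the boundary conditions such that
\begin{equation}\label{eq:green}
\begin{aligned}
&\Big[\iint_\calO\beta(f)\varphi\dd x\dd v\Big]_0^t+\sum_b\int_0^t\!\!\int_{\R^3}n_bv_1\beta(f_b)\varphi(\tau,x_b,v)\dd v\dd\tau\\
&\qquad=\iint_{\Omega_t}\Big(\int_{\R^3}\big(\beta(f)\T\varphi+\beta'(f)Q(f)\varphi\big)\dd v\Big)\dd x\dd\tau
\end{aligned}
\end{equation}
for all $t>0$, $\beta\in\mathfrak B$, and $\varphi\in C_c^\infty([0,t]\times\ov\calO)$.
\end{definition}

The entropy and its production are
\[
\mathscr H[f]=\iint_\calO f\log f\dd x\dd v,\qquad
\mathscr D[f]=\iint_\calO\nu\,(f-M[f])\log\frac f{M[f]}\dd x\dd v,
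\]
where the last integrand is zero if $\nu=0$. The wall terms are
\[
\mathscr F_b=\int_{\R^3}n_bv_1f_b\log f_b\dd v\quad\text{for \textbf{(In)}},\qquad
\mathscr F_b=\alpha_b\mathscr E_b+\int_{\R^3}n_bv_1f_b\log\frkM_b\dd v\quad\text{for \textbf{(Max)}},
\]
with the Darroz\`es--Guiraud information
\[
\mathscr E_b=\int_\out\Big(f_b\log\frac{f_b}{J_b\frkM_b}-f_b+J_b\frkM_b\Big)|v_1|\dd v\ge0 .
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:nu} and \eqref{eq:data}, and impose \textbf{(In)} or \textbf{(Max)} at each wall. Then \eqref{eq:bgk} has a global renormalized solution $f\in C([0,\infty);L^1_2)$ with the following properties, for all $T>0$ and $t\ge0$.
\begin{enumerate}
\item[(i)] The traces belong to $L^1((0,T)\times\R^3,\jv^2|v_1|\dd t\dd v)$, and for $\psi\in\{1,v_1,v_2,v_3,|v|^2\}$,
\begin{equation}\label{eq:bal}
\iint_\calO\psi f(t)\dd x\dd v+\sum_b\int_0^t\!\!\int_{\R^3}n_bv_1\psi f_b\dd v\dd\tau=\iint_\calO\psi f_0\dd x\dd v .
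\end{equation}
The local conservation laws of mass and momentum hold in the sense of distributions.
\item[(ii)] The entropy inequality holds:
\begin{equation}\label{eq:ent}
\mathscr H[f(t)]+\int_0^t\big(\mathscr D[f]+\mathscr F_l+\mathscr F_r\big)\dd\tau\le\mathscr H[f_0].
\end{equation}
\item[(iii)] If $\kappa>-1$, then $|v-u|^2Q(f)\in L^1((0,T)\times\calO)$. For every test function $\varphi$, the function $\int Q(f)\varphi\dd v$ is integrable in $(t,x)$, and \eqref{eq:green} holds with $\beta(z)=z$.
\item[(iv)] If $\nu\le C(1+\rho\sqrt\theta)$, in particular for hard spheres, then $\nu M[f]$ and $\nu f$ belong to $L^1((0,T)\times\calO)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\nu=\rho$, Theorem \ref{thm:main} contains \cite[Theorem 1.1]{CS26}. Indeed, if $\frkM_l=\frkM_r=\frkM$, adding \eqref{eq:bal} for $\psi=-\log\frkM$ to \eqref{eq:ent} gives the relative entropy inequality of that paper. For this rate, the additional conclusions are part (iii), the momentum and energy balances at Maxwell walls, and the treatment of unequal walls.
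\end{remark}

\begin{remark}
The proof depends on the slab geometry. We make no claim about uniqueness, the local energy balance, or exponents outside $[-\frac32,\frac12]$.
\end{remark}

\subsection{Main ideas of the proof}

\subsubsection{High temperatures}
Let $h$ be the mass coordinate, so that $\T h=\rho(v_1-u_1)$. The multiplier $hv_1$ gives the usual Bony estimate, which is too weak when $\kappa>0$. We use $e^{\lambda h}(v_1)_+^2$. It is not a collision invariant, but its gain term has a favorable sign. For large $\lambda$, its loss term is absorbed by the gain and transport terms, provided $\kappa\le\frac12$.

\subsubsection{Concentration of collisions}
Particles with velocities $v$ and $v+e_2$ follow the same line in $(t,x)$, and these velocities cannot both be close to $u$. As a result, $\min\{f(v),f(v+e_2)\}$ has an integrable transport derivative, although no such bound is known for $f$. An interaction estimate for this function shows that collisions at temperatures bounded below do not concentrate. The same function prevents the wall fluxes from concentrating in time.

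\subsubsection{Low temperatures}
For $\kappa<0$ we control only $\nu\rho\theta^{1+\kappa_-}$ at low temperatures. We therefore work with the transverse mean and variance at fixed $v_1$, a nonlinear form of Chu's reduction \cite{Chu65}. We add to the energy weight a multiple of this variance, chosen so that the second-order Taylor polynomial of the weight becomes a collision invariant.

\subsubsection{Strong convergence}
Once the macroscopic fields converge, the equation is asymptotically contractive along each characteristic. This gives strong convergence of the solutions and of their traces.

\medskip
Section \ref{sec:thermal} proves the thermal bound. Section \ref{sec:ui} treats the collision rate and the wall fluxes, and Section \ref{sec:tails} the energy tails. Theorem \ref{thm:main} is proved in Section \ref{sec:limit}. The approximate solutions are constructed in Appendix \ref{app}.

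\section{Compensated estimates and the thermal bound}\label{sec:thermal}

\subsection{Approximate solutions and basic estimates}

Choose Lipschitz functions $\nu_n$, compactly supported in $\calU$, such that $0\le\nu_n\le\nu$ and $\nu_n\to\nu$ locally uniformly. Set
\[
f_0^n=\min\{f_0,n\}\one_{\{|v|\le n\}}+n^{-1}e^{-|v|^2},
\]
and define $g_b^n$ in the same way. By dominated convergence, these data converge with the weight $\jv^2$, and their entropy densities converge in $L^1$. Proposition \ref{prop:approx} provides positive solutions $f_n$ for the rate $\nu_n$ and these data. They have Gaussian decay in $v$ and are absolutely continuous along almost every characteristic.

Fix $T>0$. Constants $C$ may depend on $T$, $C_\nu$, and the data, but not on $n$. We write $\omega(R)$ for quantities independent of $n$ which tend to zero as $R\to\infty$. Until Section \ref{sec:limit} we omit the index $n$, and we set $M=M[f]$ and
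\[
\delta=(f-M)\log\frac fM,\qquad D=\int_{\R^3}\delta\dd v,\qquad P=\int_{\R^3}(v_1-u_1)^2f\dd v .
\]
Unlabelled double integrals of macroscopic quantities are over $\Omega_T$.

Integration along characteristics gives
\begin{equation}\label{eq:basic}
\Big[\iint\phi\dd x\dd v\Big]_0^t+\sum_b\int_0^t\!\!\int n_bv_1\phi_b\dd v\dd\tau=\int_0^t\!\!\iint\T\phi\dd x\dd v\dd\tau .
\end{equation}
This holds for rapidly decaying $\phi$, absolutely continuous along characteristics, as soon as the positive or the negative part of $\T\phi$ is integrable. We also use it for functions of $(t,x,v_1)$.

\begin{lemma}\label{lem:apriori}
The approximate solutions satisfy \eqref{eq:bal} and \eqref{eq:ent} for their own data and rate, and
\begin{equation}\label{eq:apriori}
\sup_{t\le T}\iint_\calO f(\jv^2+|\log f|)\dd x\dd v+\sum_b\int_0^T\!\!\int_{\R^3}\jv^2f_b|v_1|\dd v\dd t+\iint\nu D\le C .
\end{equation}
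Moreover, $\int_0^T\!\int f_b|\log f_b||v_1|\dd v\dd t\le C$ at an inflow wall, and $\int_0^T\mathscr E_b\dd t\le C$ at a Maxwell wall.
\end{lemma}

\begin{proof}
Identity \eqref{eq:bal} follows from \eqref{eq:basic}. Choose $K>0$ such that $K\int_\inc v_1^2\frkM_b\ge\int_\inc\jv^2\frkM_b|v_1|$ at each Maxwell wall, and put
\[
\Upsilon=\jv^2+2Kxv_1+K^2 .
\]
For each $x$ this is a collision invariant. It is comparable to $\jv^2$, and $\T\Upsilon\le C\Upsilon$. At a Maxwell wall we have $\int_\inc\Upsilon\frkM_b|v_1|\le K^2$. For outgoing $v$ we also have $\Upsilon(v)\ge\Upsilon(-v_1,\ov v)$ and $\Upsilon(v)\ge\jv^2+K^2$. Hence
\begin{equation}\label{eq:wall}
\int_{\R^3}n_bv_1\Upsilon f_b\dd v\ge\alpha_b\int_\out\jv^2f_b|v_1|\dd v .
\end{equation}
This remains true for nonnegative functions satisfying \textbf{(Max)} with $\le$ in place of equality. Apply \eqref{eq:basic} to $\Upsilon f$. Gr\"onwall's lemma bounds the mass, the energy, and their outgoing fluxes. The boundary conditions then bound the incoming fluxes.

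Since $\log M$ is a collision invariant, $\int\T(f\log f)\dd v=-\nu D$. At a Maxwell wall, convexity of $z\log z$ gives
\[
\int_{\R^3}n_bv_1f_b\log(f_b/\frkM_b)\dd v\ge\alpha_b\mathscr E_b .
\]
This proves \eqref{eq:ent}. The remaining bounds follow from $|\log\frkM_b|\le C\jv^2$ and
\begin{equation}\label{eq:neg}
z\log z+\jv^2z+e^{-\jv^2}\ge0\qquad(z\ge0).\qedhere
\end{equation}
\end{proof}

Entropy production controls the deviation from equilibrium as follows. Set
\[
\mathsf r=\rho\theta^3+\theta^{3/2}\sqrt{\rho D}+\theta D .
\]

\begin{lemma}
We have
\begin{equation}\label{eq:dev2}
\int(|v-u|^2+\theta)|M-f|\dd v\le C\theta(\sqrt{\rho D}+D).
\end{equation}
Where $\theta\le1$, we also have
\begin{equation}\label{eq:dev3}
\int(|v-u|^2+\theta)\min\{1,|v-u|+\theta\}|M-f|\dd v+\int_{|v-u|\ge1/2}f\dd v\le C\mathsf r .
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi=(v-u)/\sqrt\theta$ and $M^*=e^{1+|\xi|^2/4}M$. If $f\le M^*$, then
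\[
(M-f)^2\le\max\{M,f\}\,\delta\le M^*\delta .
\]
If $f>M^*$, then $(1+|\xi|^2/4)|M-f|\le\delta$. Since $\int(1+|\xi|^6)M^*\dd v\le C\rho$, the Cauchy--Schwarz inequality gives \eqref{eq:dev2} and the bound on the first integral in \eqref{eq:dev3}. The second integral is at most eight times the first, plus $\int_{|v-u|\ge1/2}M\dd v\le C\rho\theta^3$.
\end{proof}

\subsection{Bony estimates in the mass coordinate}

Define
\[
h(t,x)=\int_{-1/2}^x\rho(t,y)\dd y-\int_0^t\!\!\int_{\R^3}v_1f_l\dd v\dd\tau .
\]
By the continuity equation, $h$ is Lipschitz and $\T h=\rho(v_1-u_1)$. Also $|h|\le C$. Let $W\in C^1(\R)$ and $|\phi(v_1)|\le\jv^2$. Applying \eqref{eq:basic} to $W(h)\phi f$ and using \eqref{eq:apriori}, we obtain
\begin{equation}\label{eq:mult}
\iint\Big(W'(h)\rho\int(v_1-u_1)\phi f\dd v+W(h)\nu\int\phi(M-f)\dd v\Big)\le C_W .
\end{equation}
The choice $W(h)=h$, $\phi=v_1$, together with the energy bound, recovers the Bony estimate of \cite{CS26}:
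\begin{equation}\label{eq:bony}
\iint(1+\rho)P\le C .
\end{equation}
The next lemma lets us use a function $\phi$ which is not a collision invariant.

\begin{lemma}\label{lem:alg}
Let $V$ be a real random variable with mean $m$ and finite third moment, let $\xi$ be a standard normal variable, and let $\theta>0$. For $\phi(y)=y_+^2$, put
\[
\mathsf A=\E\phi(V)-\phi(m),\qquad \mathsf G=\E\phi(m+\sqrt\theta\,\xi)-\phi(m),\qquad \mathsf C=\E[(V-m)\phi(V)].
\]
These numbers are nonnegative, and $\mathsf A\le\frac12\mathsf G+26\,\theta^{-1/2}\mathsf C$.
\end{lemma}

\begin{proof}
The three quantities are linear in $\phi$, and $y_+^2=2\int_0^\infty(y-a)_+\dd a$. It is therefore enough to treat $\phi(y)=(y-a)_+$. Jensen's inequality gives $\mathsf A,\mathsf G\ge0$. We claim that
\begin{equation}\label{eq:CA}
\mathsf C\ge\mathsf A(\mathsf A+|m-a|).
\end{equation}
If $a\ge m$, then $\mathsf A=\E(V-a)_+$ and $\mathsf C=\E(V-a)_+^2+(a-m)\mathsf A$, which proves the claim. If $a<m$, then $\mathsf A=\E(a-V)_+$ and
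\[
\mathsf C=\E\big[(V-m)(\max\{V,a\}-m)\big]\ge\E(V-m)_+^2+(m-a)\mathsf A .
\]
Since $\E(V-m)_+=\E(m-V)_+\ge\mathsf A$, the claim follows again.

Suppose now that $\mathsf A>\mathsf G/2$. We have $\mathsf G=\sqrt\theta\,\E(\xi-|m-a|/\sqrt\theta)_+$ and $\E(\xi-1)_+>\frac1{13}$. Thus either $|m-a|\ge\sqrt\theta$ or $\mathsf A\ge\sqrt\theta/26$. In both cases \eqref{eq:CA} gives $\mathsf A\le26\,\theta^{-1/2}\mathsf C$.
\end{proof}

\subsection{Transverse moments}

Define functions $F,w,\sigma,N,s$ of $(t,x,v_1)$ by
\[
(F,Fw,F\sigma)=\int_{\R^2}(1,\ov v,|\ov v-w|^2)f\dd\ov v,\qquad N=\int_{\R^2}M\dd\ov v,\qquad s=|w-\ov u|^2 .
\]
They satisfy
\begin{equation}\label{eq:redmom}
\int Fw\dd v_1=\rho\ov u,\qquad\int F(\sigma+s)\dd v_1=3\rho\theta-P .
\end{equation}
Since $F$ is bounded below by a positive constant on almost every characteristic segment, the equation gives
\[
\T F=\nu(N-F),\qquad F\,\T w=\nu N(\ov u-w),\qquad F\,\T\sigma=\nu N(2\theta+s-\sigma).
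\]
Consequently, if $\Psi(v_1,\sigma)$ is convex in $\sigma$, then
\begin{equation}\label{eq:sub}
\T\big(F\Psi(v_1,\sigma)\big)\le\nu\big(N\Psi(v_1,2\theta+s)-F\Psi(v_1,\sigma)\big).
\end{equation}
For $R\ge0$ and $y,y'\in\R^2$, let
\[
\psi_R(y)=(|y|-R)_+^2,\qquad B_R(y,y')=\psi_R(y)-\psi_R(y')-\nabla\psi_R(y')\cdot(y-y')\ge0 .
\]
In the same way we find
\begin{equation}\label{eq:subw}
\T\big(F\psi_R(w)\big)=\nu\big(N\psi_R(\ov u)-F\psi_R(w)-NB_R(\ov u,w)\big).
\end{equation}

For a nonnegative function $\phi(t,x,v_1)$, write
\[
\|\phi\|_*=\sup_{t\le T}\iint\phi\dd x\dd v_1+\sum_b\int_0^T\!\!\int_\out\phi_b|v_1|\dd v_1\dd t .
\]
Suppose that at each Maxwell wall the incoming value of $\phi$ is at most $1-\alpha_b$ times its reflected outgoing value, plus a remainder. Since $\alpha_b>0$, identity \eqref{eq:basic} then bounds $\|\phi\|_*$ by a constant times the sum of four terms: the initial integral, the prescribed inflow, the flux of the remainders, and $\iint(\int\T\phi\dd v_1)_+$. We use this observation repeatedly.

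\begin{lemma}\label{lem:shear}
Let $\Sigma=\int(N+F)s\dd v_1$ and $\Sigma_R=\int(N+F)s\one_{\{s>64R^2\}}\dd v_1$. Then
\[
\iint\nu\Sigma\le C,\qquad \|F\psi_R(w)\|_*+\iint\nu\Sigma_R\le\omega(R).
\]
\end{lemma}

\begin{proof}
The gradient of $|y|^2-\psi_R(y)$ is bounded by $2R$, so $B_R(y,y')\ge|y-y'|^2-4R|y-y'|$. By \eqref{eq:redmom} and \eqref{eq:subw},
\[
\int\T\big(F\psi_R(w)\big)\dd v_1=-\nu\int\big(FB_R(w,\ov u)+NB_R(\ov u,w)\big)\dd v_1\le-\tfrac12\nu\Sigma_R .
\]
The quantity $F\psi_R(w)$ is a convex, positively homogeneous functional of the profile $f(t,x,v_1,\cdot)$, and it is at most $\int\psi_R(\ov v)f\dd\ov v$. The initial and inflow contributions are therefore at most $\omega(R)$. At a Maxwell wall the remainder is at most $J_b\int\psi_R(\ov v)\frkM_b\dd\ov v$, whose total flux is also at most $\omega(R)$. Now \eqref{eq:basic} gives the second assertion. The same computation with $R=0$ gives the first.
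\end{proof}

\subsection{Control of the thermal energy weighted by the collision frequency}

\begin{proposition}\label{prop:thermal}
We have
\begin{equation}\label{eq:thermal}
\iint\nu\rho\theta\min\{1,\theta\}^{\kappa_-}\le C,
\end{equation}
and, for $0<\e\le1$,
\begin{equation}\label{eq:cold}
\iint\nu\,\mathsf r\,\one_{\{\theta\le\e\}}\le C\e^{1/4}.
\end{equation}
\end{proposition}

\begin{proof}
$\bullet$ (The case $\kappa\ge0$) Here $\nu\le C_0(1+\rho+\rho\sqrt\theta)$. Apply Lemma \ref{lem:alg} to the law of $v_1$ under $f\dd v/\rho$. Since $\phi''\le2$, we also have $\rho\mathsf A\le P$. Hence
\[
\nu\rho\big(\mathsf A-\tfrac12\mathsf G\big)\le C_0(1+\rho)P+26C_0\rho^2\mathsf C .
\]
Take $\lambda=26C_0$, $W(h)=e^{\lambda h}$, and $\phi=(v_1)_+^2$ in \eqref{eq:mult}. This gives
\[
\iint e^{\lambda h}\big(\lambda\rho^2\mathsf C+\nu\rho(\mathsf G-\mathsf A)\big)\le C .
\]
Using \eqref{eq:bony} and $|h|\le C$, we deduce $\iint\nu\rho\mathsf G\le C$. The mirror choice $W(h)=e^{-\lambda h}$, $\phi=(-v_1)_+^2$ gives the same bound for the corresponding quantity $\mathsf G'$. Since $\mathsf G+\mathsf G'=\theta$, \eqref{eq:thermal} follows.

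\medskip\noindent
$\bullet$ (The case $\kappa<0$) By \eqref{eq:dev2} and Young's inequality, $\rho\theta\le2P+C\theta D$. On $\{\theta\le1\}$ we have $\nu\theta^{\kappa_-}\le C(1+\rho)$, and therefore
\[
\nu\rho\theta^{1+\kappa_-}\le C(1+\rho)P+C\nu D .
\]
The right-hand side has bounded integral.

For higher temperatures, take $\Psi=(\sigma-1)_+$ in \eqref{eq:sub}. By \eqref{eq:redmom},
\[
\int\T(F\Psi)\dd v_1\le\nu\big(\rho(2\theta-1)_+-(3\rho\theta-P-\rho)_++\Sigma\big)
\le\nu\Sigma+\nu(P-\rho\theta)\one_{\{\theta>1/2\}} .
\]
Since $0\le F\Psi\le\int|v|^2f\dd\ov v$, the integral of the left-hand side over $\Omega_T$ is at least $-C$. On $\{\theta>\frac12\}$ we have $\nu\le C(1+\rho)$. Thus \eqref{eq:bony} and Lemma \ref{lem:shear} give $\iint\nu\rho\theta\one_{\{\theta>1/2\}}\le C$. This proves \eqref{eq:thermal}.

\medskip
In both cases $1+\kappa_-\le\frac52$, so $\iint\nu\rho\theta^3\one_{\{\theta\le\e\}}\le C\sqrt\e$. The Cauchy--Schwarz inequality and \eqref{eq:apriori} yield \eqref{eq:cold}.
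\end{proof}

\section{Uniform integrability of the collision rate and the wall fluxes}\label{sec:ui}

\subsection{An interaction estimate}

We need the following form of the classical one-dimensional interaction estimate.

\begin{lemma}\label{lem:cross}
Let $0\le p\le f$ be absolutely continuous along almost every characteristic, with $\T p\ge-q$ for an integrable $q\ge0$. Put $m=\sup_{t\le T}\|p(t)\|_{L^1(\calO)}$. Then
\[
\iint_{\Omega_T}\iint_{\R^6}|v_1-v_1'|\,p(t,x,v)p(t,x,v')\dd v\dd v'\dd x\dd t\le Cm(1+\|q\|_{L^1}).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:basic} and \eqref{eq:apriori}, $\|\T p\|_{L^1}\le C+2\|q\|_{L^1}$. Extend $p$ by zero outside $I$, and let $\tilde p$ be a mollification of it in $x$. Since the wall fluxes are bounded, $\T\tilde p$ obeys a bound of the same form on $(0,T)\times\R\times\R^3$. The functional
\[
\mathscr B(t)=\int\operatorname{sgn}(x-y)\operatorname{sgn}(v_1-v_1')\,\tilde p(t,x,v)\tilde p(t,y,v')\dd x\dd y\dd v\dd v'
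\]
satisfies $|\mathscr B|\le m^2\le Cm$ and
\[
\mathscr B'(t)\ge2\int|v_1-v_1'|\,\tilde p(t,x,v)\tilde p(t,x,v')\dd x\dd v\dd v'-2m\|\T\tilde p(t)\|_{L^1}.
\]
Integrate in time and remove the mollification by Fatou's lemma.
\end{proof}

\subsection{Collisions at temperatures bounded below}

Let $e_2=(0,1,0)$ and
\[
k(t,x,v)=\min\{f(t,x,v),f(t,x,v+e_2)\}.
\]
Both entries satisfy $\T f\ge-\nu f$, so $\T k\ge-\nu k$. One of $v$ and $v+e_2$ is at distance at least $\frac12$ from $u$. Hence \eqref{eq:dev3} gives
\begin{equation}\label{eq:k}
\int k\dd v\le C\mathsf r\one_{\{\theta\le\e\}}+\rho\one_{\{\theta>\e\}}\qquad(0<\e\le1).
\end{equation}
Taking $\e=1$ and using Proposition \ref{prop:thermal}, we find $\|\nu k\|_{L^1}\le C$.

\begin{proposition}\label{prop:warm}
For every $\e\in(0,1]$,
\[
\lim_{K\to\infty}\sup_n\iint\nu\rho\,\one_{\{\theta\ge\e,\ \rho+|u|+\theta\ge K\}}=0 .
\]
\end{proposition}

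\begin{proof}
Fix $\Lambda>1$. By \eqref{eq:thermal} and \eqref{eq:apriori}, the sets $\{\theta>\Lambda\}$ and $\{D>\Lambda\rho\}$ contribute at most $C/\Lambda$. It remains to consider
\[
Z_K=\{\e\le\theta\le\Lambda,\ D\le\Lambda\rho,\ \rho+|u|+\theta\ge K\}.
\]
In the rest of the proof, constants may depend on $\e$ and $\Lambda$.

At a point of $Z_K$ we have $M\ge c\rho$ on $\{|v-u|\le2\}$. Where also $f<e^{-j}M$ with $j\ge1$, we have $\delta\ge cj\rho/2$. This part of the ball therefore has measure at most $C/j$. Fix $j$ so that this is at most one quarter of the volume of the unit ball. Then $k\ge c_1\rho$ on a set $S\subset\{|v-u|\le1\}$ which fills at least half of that ball.

For $H>2$, let $p=(k-H\one_{\{|v|\le H\}})_+$. Then $\T p\ge-\nu k$, and \eqref{eq:apriori} gives
\[
\sup_{t\le T}\|p(t)\|_{L^1}\le\sup_{t\le T}\iint_\calO f\big(\one_{\{f>H\}}+\one_{\{|v|>H\}}\big)\dd x\dd v\le\frac C{\log H}.
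\]
If $K$ is large in terms of $H$, each point of $Z_K$ satisfies $c_1\rho\ge2H$ or $|u|>H+1$. In either case $p\ge c_1\rho/2$ on $S$. Since $\iint_{S\times S}|v_1-v_1'|\dd v\dd v'\ge c$, Lemma \ref{lem:cross} yields
\[
\iint_{Z_K}\rho^2\le\frac C{\log H}.
\]
On $Z_K$ we have $\nu\rho\le C(\rho+\rho^2)$. Let $K$, then $H$, and finally $\Lambda$ tend to infinity.
\end{proof}

We call a sequence $(Y_n)$ of functions on $\Omega_T$ \emph{controlled by the density} if, for every $\eta>0$, there is $C_\eta$ such that
\[
\iint_E|Y_n|\le\eta+C_\eta\iint_E\rho_n\qquad\text{for all $n$ and all measurable }E\subset\Omega_T .
\]
The densities $\rho_n$ are uniformly integrable by \eqref{eq:apriori}, and hence so is any such sequence.

\begin{corollary}\label{cor:ui}
For each $\e\in(0,1]$, the sequence $\nu\rho\one_{\{\theta\ge\e\}}$ is controlled by the density. So is $\nu\int k\dd v$.
\end{corollary}

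\begin{proof}
The rate is bounded on $\{\theta\ge\e,\ \rho+|u|+\theta<K\}$, so the first claim follows from Proposition \ref{prop:warm}. The second then follows from \eqref{eq:k} and \eqref{eq:cold}.
\end{proof}

\subsection{Boundary traces}

\begin{proposition}\label{prop:trace}
At each wall,
\[
\lim_{K\to\infty}\sup_n\int_0^T\!\!\int_\out f_b\one_{\{f_b>K\}}|v_1|\dd v\dd t=0 .
\]
\end{proposition}

\begin{proof}
For \textbf{(In)} this follows from Lemma \ref{lem:apriori}. Consider \textbf{(Max)}. We first show that $J_b$ is uniformly integrable, using the preceding estimates on $(0,T+1)$.

For incoming $v$ with $|v|\le1$, the boundary condition gives $k_b(t,v)\ge cJ_b(t)$. Hence, for $0<\tau<\tau_0\le1$,
\[
cJ_b(t)\le k(t+\tau,x_b+\tau v_1,v)+\int_0^{\tau_0}(\nu k)(t+\tau',x_b+\tau'v_1,v)\dd\tau' .
\]
Multiply by $|v_1|$, integrate over these velocities and over $t\in E\subset(0,T)$, and average over $\tau\in(0,\tau_0)$. The map $(t,\tau)\mapsto(t+\tau,x_b+\tau v_1)$ has Jacobian $|v_1|$ in absolute value. We obtain
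\[
c\int_EJ_b\dd t\le\frac1{\tau_0}\int_{E'}f\dd t\dd x\dd v+\int_0^{T+1}\!\!\int_{I\cap\{|x-x_b|<\tau_0\}}\nu\int k\dd v\dd x\dd t,
\]
where $|E'|\le C\tau_0|E|$. By Corollary \ref{cor:ui}, the last term is small for small $\tau_0$, uniformly in $n$. Once $\tau_0$ is fixed, the entropy bound makes the first term small with $|E|$. Thus $J_b$ is uniformly integrable.

Now let $H>e$. The outgoing flux carried by $\{f_b>HJ_b\frkM_b\}$ is at most $(\log H-1)^{-1}\int_0^T\mathscr E_b\dd t$. The flux carried by $\{K<f_b\le HJ_b\frkM_b\}$ is at most $H\int_0^TJ_b\one_{\{J_b>cK/H\}}\dd t$. Let $K\to\infty$ and then $H\to\infty$.
\end{proof}

\section{Tails of the kinetic energy}\label{sec:tails}

\begin{proposition}\label{prop:tails}
We have
\[
\sup_{t\le T}\iint_{I\times\{|v|>R\}}\jv^2f\dd x\dd v+\sum_b\int_0^T\!\!\int_{|v|>R}\jv^2f_b|v_1|\dd v\dd t\le\omega(R).
\]
\end{proposition}

The bounds in the bulk and for outgoing velocities follow from the next two lemmas. The boundary conditions then give the bound for incoming velocities.

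\subsection{A corrected weight for the normal velocity}

\begin{lemma}\label{lem:normal}
We have $\|v_1^2\one_{\{|v_1|\ge a\}}F\|_*\le\omega(a)$.
\end{lemma}

\begin{proof}
Fix a smooth nondecreasing function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $A,L\ge1$, define $\Phi$ by $\Phi(0)=0$ and $\Phi'(y)=\chi(L^{-1}\log(y/A))$. Then $\Phi$ is convex, vanishes on $[0,A]$, and satisfies $\Phi(y)\ge y/2$ for $y\ge2Ae^L$. Moreover,
\begin{equation}\label{eq:Phi}
0\le\Phi'\le1,\qquad|\Phi^{(j)}(y)|\le C_jL^{-1}y^{1-j}\quad(j\ge2).
\end{equation}
Set
\[
\Psi(v_1,\sigma)=\Phi(v_1^2+\sigma)+2v_1^2\Phi''(v_1^2)\,\sigma .
\]
This function is even in $v_1$ and convex in $\sigma$. With constants independent of $A$ and $L$,
\begin{equation}\label{eq:Psi}
0\le\p_\sigma\Psi\le C,\qquad\Phi(v_1^2)\le\Psi\le C(v_1^2+\sigma)\one_{\{v_1^2+\sigma>A\}} .
\end{equation}
The second term of $\Psi$ is chosen so that
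\begin{equation}\label{eq:corr}
\tfrac12\p_{v_1}^2\Psi(v_1,0)=\p_\sigma\Psi(v_1,0).
\end{equation}
By \eqref{eq:sub}, $\int\T(F\Psi)\dd v_1\le\nu\mathcal R$, where
\[
\mathcal R=\int\big(N\Psi(v_1,2\theta+s)-F\Psi(v_1,\sigma)\big)\dd v_1 .
\]
We introduce parameters $\e\le\frac14$, $K\ge1$, and $R\ge1$, with $R\ge|U_b|$ at each Maxwell wall, and we require $A\ge128R^2$. Below, $o_A(1)$ tends to zero as $A\to\infty$ for fixed $R,\e,K$, uniformly in $n$ and $L$.

\medskip\noindent
$\bullet$ (The region $\theta\le\e$) Define
\[
\Theta(v)=\Psi(v_1,2\theta)+\p_\sigma\Psi(v_1,2\theta)\big(|\ov v-\ov u|^2-2\theta\big).
\]
Then $\int\Theta M\dd\ov v=N\Psi(v_1,2\theta)$. By convexity, $\int\Theta f\dd\ov v\le F\Psi(v_1,\sigma)+CFs$. Therefore
\[
\mathcal R\le\int\Theta(M-f)\dd v+C\Sigma .
\]
By \eqref{eq:Phi}, the functions $\p_{v_1}^2\Psi$ and $\p_\sigma\Psi$ are bounded and Lipschitz on $\R\times[0,2]$, uniformly in $A$ and $L$. Taylor's formula and \eqref{eq:corr} show that $\Theta$ differs from the collision invariant
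\[
\Psi(u_1,2\theta)+\p_{v_1}\Psi(u_1,2\theta)(v_1-u_1)+\p_\sigma\Psi(u_1,0)\big(|v-u|^2-2\theta\big)
\]
by at most $C(|v-u|^2+\theta)\min\{1,|v-u|+\theta\}$. Thus \eqref{eq:dev3} gives $\mathcal R\le C\mathsf r+C\Sigma$.

To estimate $\Sigma$, put $\ov\delta=\int\delta\dd\ov v$. For every real $z$,
\[
\delta\ge f\log(f/M)-f+M\ge fz-M(e^z-1).
\]
Take $z=\theta^{-1}(w-\ov u)\cdot(\ov v-\ov u)-s/(2\theta)$, for which $\int Me^z\dd\ov v=N$. Integration in $\ov v$ gives $Fs\le2\theta\ov\delta$. Joint convexity of $(y,y')\mapsto(y-y')\log(y/y')$ gives $(N-F)\log(N/F)\le\ov\delta$. Consequently,
\[
Ns\le2\sqrt\e\,\ov\delta\quad\text{if }N\le\e^{-1/2}F,\qquad
N\le\frac{4\ov\delta}{|\log\e|}\quad\text{otherwise}.
\]
It follows that $\Sigma\le\Sigma_R+C(\sqrt\e+R^2/|\log\e|)D$. By \eqref{eq:cold} and Lemma \ref{lem:shear},
\begin{equation}\label{eq:R1}
\iint\nu\mathcal R_+\one_{\{\theta\le\e\}}\le\omega(R)+C\e^{1/4}+\frac{CR^2}{|\log\e|}.
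\end{equation}

\medskip\noindent
$\bullet$ (The region $E_1=\{\theta>\e,\ |u|+\theta\ge K\}$) Here we adapt the Jensen argument of \cite{CS26}. Let $X=u_1^2+3\theta$. By \eqref{eq:redmom},
\[
\int N(v_1^2+2\theta)\dd v_1=\int F(v_1^2+\sigma+s)\dd v_1=\rho X .
\]
Jensen's inequality gives $\int F\Psi\dd v_1\ge\rho\Phi(X)-\Sigma$. Comparing $\Phi''$ with the second derivative of $y\log y$, we find
\[
\Phi(y)-\Phi(X)-\Phi'(X)(y-X)\le\frac CL\Big(y\log\frac yX-y+X\Big)\le\frac CL\frac{(y-X)^2}X .
\]
The variance of $v_1^2$ under $N\dd v_1/\rho$ is $4u_1^2\theta+2\theta^2\le4X\theta$. The coefficient of the corrector is at most $C/L$. Hence $\mathcal R\le C\rho\theta/L+C\Sigma$. Since $\Sigma\le\Sigma_R+128R^2\rho$, Lemma \ref{lem:shear} and \eqref{eq:thermal} yield
\begin{equation}\label{eq:R2}
\iint_{E_1}\nu\mathcal R_+\le\omega(R)+\frac{C\e^{-3/2}}L+CR^2\iint_{E_1}\nu\rho .
\end{equation}

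\medskip\noindent
$\bullet$ (The region $E_2=\{\theta>\e,\ |u|+\theta<K\}$) Discard the loss term. By \eqref{eq:Psi},
\[
\mathcal R\le C\int N\big((v_1^2+2\theta)\one_{\{v_1^2+2\theta>A/2\}}+s\one_{\{s>A/2\}}\big)\dd v_1\le\frac{C_K}A\rho+C\Sigma_R .
\]
Since $\iint\nu\rho\one_{\{\theta>\e\}}\le C\e^{-5/2}$, we obtain
\begin{equation}\label{eq:R3}
\iint_{E_2}\nu\mathcal R_+\le\omega(R)+o_A(1).
\end{equation}

\medskip\noindent
$\bullet$ (Initial and boundary terms) By \eqref{eq:Psi} and Jensen's inequality,
\[
F\Psi\le C\int(|v|^2-A/2)_+f\dd\ov v .
\]
The initial and inflow contributions are therefore $o_A(1)$.

At a Maxwell wall, let $F,w,\sigma$ denote the outgoing values. The incoming profile is the sum of two profiles, of masses $m_1=(1-\alpha_b)F$ and $m_2=\alpha_bJ_b\int\frkM_b\dd\ov v$. Its variance $\sigma^\inc$ satisfies
\[
(m_1+m_2)\sigma^\inc=m_1\sigma+2\theta_bm_2+\frac{m_1m_2}{m_1+m_2}|w-U_b|^2
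\le m_1\sigma+m_2(2\theta_b+9R^2)+9m_1\psi_R(w).
\]
For the last step, note that $|w-U_b|>3R$ implies $|w-U_b|^2\le9\psi_R(w)$. Convexity and \eqref{eq:Psi} give
\[
(m_1+m_2)\Psi(v_1,\sigma^\inc)\le(1-\alpha_b)F\Psi(v_1,\sigma)+m_2\Psi(v_1,2\theta_b+9R^2)+CF\psi_R(w).
\]
By \eqref{eq:Psi} and Lemma \ref{lem:shear}, the last two terms have total flux at most $o_A(1)+\omega(R)$.

\medskip
Up to a constant, $\|F\Psi\|_*$ is thus bounded by the sum of the right-hand sides of \eqref{eq:R1}--\eqref{eq:R3}. Choose $R$ large, then $\e$ small, then $K$ large using Proposition \ref{prop:warm}, and finally $L$ and $A$ large. This makes $\|F\Psi\|_*$ arbitrarily small, uniformly in $n$. Since $\Psi\ge v_1^2/2$ for $v_1^2\ge2Ae^L$, the lemma follows.
\end{proof}

\subsection{The transverse velocity}

\begin{lemma}
We have $\big\|\int\psi_{2R}(\ov v)f\dd\ov v\big\|_*\le\omega(R)$.
\end{lemma}

\begin{proof}
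For $\eta\in(0,1)$ and $a,R\ge1$, put $\Xi(v_1)=\eta^{-2}v_1^2\one_{\{|v_1|\ge a\}}$ and
\[
\mathcal F=\max\Big\{F\psi_R(w),\ \frac12\int\psi_{2R}(\ov v)f\dd\ov v-\Xi F\Big\}.
\]
We have $\psi_{2R}(y+y')\le2\psi_R(y)+2\psi_R(y')$. For a standard Gaussian vector $\xi$ in $\R^2$, we also have $\E\psi_R(\sqrt\theta\,\xi)\le2\theta e^{-R^2/2\theta}$. Hence
\[
\frac12\int\psi_{2R}(\ov v)M\dd\ov v\le N\big(\psi_R(\ov u)+2\theta e^{-R^2/2\theta}\big).
\]
Use this for the second entry of the maximum, and \eqref{eq:subw} for the first. We get
\[
\T\mathcal F\le\nu\Big(N\psi_R(\ov u)+N\big(2\theta e^{-R^2/2\theta}-\Xi\big)_+-\mathcal F\Big).
\]
By Jensen's inequality, $\int\mathcal F\dd v_1\ge\rho\psi_R(\ov u)$. The positive part vanishes unless $|v_1|\le a+\eta\sqrt{2\theta}$, and $N\le\rho/\sqrt\theta$. Therefore
\[
\int\T\mathcal F\dd v_1\le C\nu\rho\theta e^{-R^2/2\theta}\Big(\frac a{\sqrt\theta}+\eta\Big)
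\le C\Big(\frac aR+\eta\Big)\nu\rho\theta\min\{1,\theta\}^{3/2}.
\]
The functional $\mathcal F$ is convex and positively homogeneous in the transverse profile, $\Xi$ is even, and $0\le\mathcal F\le\int\psi_R(\ov v)f\dd\ov v$. Its initial and wall terms are handled as in Lemma \ref{lem:shear}. By \eqref{eq:thermal},
\[
\|\mathcal F\|_*\le\omega(R)+C(a/R+\eta).
\]
Finally, $\int\psi_{2R}f\dd\ov v\le2\mathcal F+2\Xi F$, and $\|\Xi F\|_*\le\eta^{-2}\omega(a)$ by Lemma \ref{lem:normal}. Choose $\eta$, then $a$, and then $R$.
\end{proof}

\section{Construction of the solution}\label{sec:limit}

We restore the index $n$. From now on, $\nu_n$ stands for $\nu_n(\rho_n,u_n,\theta_n)$, and $Q_n=\nu_n(M_n-f_n)$ with $M_n=M[f_n]$.

\subsection{The renormalized collision term and the macroscopic fields}

The Coulomb exponent is the endpoint of the following estimate.

\begin{lemma}\label{lem:ren}
The sequence $\int|Q_n|(1+f_n)^{-1}\dd v$ is controlled by the density.
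\end{lemma}

\begin{proof}
We omit $n$ in this proof. Let $K\ge2$. If $f/M\notin[1/K,K]$, then $|M-f|\le\delta/\log K$. Otherwise $1+f\ge(1+M)/K$ and $(M-f)^2\le KM\delta$. By Young's inequality, in both cases
\[
\frac{|M-f|}{1+f}\le\frac\delta{\log K}+C_K\frac M{(1+M)^2}.
\]
Since $\iint\nu D\le C$, it suffices to treat $Y=\nu\int M(1+M)^{-2}\dd v$.

On $\{\theta\ge1\}$ we have $Y\le\nu\rho$, and Corollary \ref{cor:ui} applies. On $\{\theta<1\}$, put $\ell=\log\big(\rho(2\pi\theta)^{-3/2}\big)$. Since $M(1+M)^{-2}\le e^{-|\log M|}$, polar coordinates give
\[
\int\frac M{(1+M)^2}\dd v\le C\theta^{3/2}\int_0^\infty\sqrt y\,e^{-|y-\ell|}\dd y\le C\theta^{3/2}\big(1+\sqrt{\ell_+}\big).
\]
The integral on the left is also at most $\rho$. As $\nu\le C(1+\rho\theta^{-3/2})$ in this region, for every $\eta>0$ we obtain
\[
Y\le C\rho\big(1+\sqrt{\ell_+}\big)\le\eta\rho\ell_++C_\eta\rho .
\]
Finally, $\rho(\ell-\frac32)=\int M\log M\dd v\le\int f\log f\dd v$, so $\iint\rho\ell_+\le C$.
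\end{proof}

By \eqref{eq:apriori} and the Dunford--Pettis theorem, a subsequence satisfies $f_n\rightharpoonup f$ in $L^1((0,T)\times\calO)$. Diagonal extraction makes this and all later subsequences independent of $T$. Symbols without an index now refer to $f$.

\begin{lemma}\label{lem:macro}
The moments of $f_n$ against $1$, $v$, and $|v|^2$ converge in $L^1(\Omega_T)$ to those of $f$.
\end{lemma}

\begin{proof}
We use the averaging lemma of \cite{GLPS88}: for $\varphi\in C_c(\R^3)$ and $p,\T p\in L^2(\R^2\times\R^3)$,
\[
\Big\|\int p\varphi\dd v\Big\|_{H^{1/2}(\R^2)}\le C_\varphi\big(\|p\|_{L^2}+\|\T p\|_{L^2}\big).
\]
Let $p_n=\zeta\min\{f_n,K\}$ with $\zeta\in C_c^\infty(\Omega_T)$. Then $p_n$ is bounded in $L^1\cap L^\infty$, and $\T p_n$ is bounded in $L^1$ by Lemma \ref{lem:ren}. For $\lambda>0$, write
\[
p_n=\lambda(\lambda+\T)^{-1}p_n+(\lambda+\T)^{-1}\T p_n .
\]
The second term is $O(1/\lambda)$ in $L^1$. For fixed $\lambda$, the first term and its transport derivative are bounded in $L^2$. Thus $\int p_n\varphi\dd v$ is relatively compact in $L^1(\Omega_T)$. The entropy bound allows us to remove $K$ and $\zeta$. Proposition \ref{prop:tails} allows us to take $\varphi$ of quadratic growth. The weak convergence identifies the limits.
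\end{proof}

After a further extraction, $(\rho_n,u_n,\theta_n)\to(\rho,u,\theta)\in\calU$ almost everywhere on $\{\rho>0\}$. By Egorov's theorem, there are sets $G_j$ increasing to $\{\rho>0\}$, up to a null set, on each of which the convergence is uniform and the limit stays in a compact subset of $\calU$. Hence
\begin{equation}\label{eq:good}
|\nu_n-\nu|+\|\nu_nM_n-\nu M[f]\|_{L^1(\R^3)}\to0\quad\text{uniformly on each }G_j .
\end{equation}
Since $\rho_n\to\rho$ in $L^1$, every sequence $(Y_n)$ controlled by the density satisfies
\begin{equation}\label{eq:bad}
\lim_{j\to\infty}\limsup_{n\to\infty}\iint_{\Omega_T\setminus G_j}|Y_n|=0 .
\end{equation}

\subsection{Strong convergence of the solutions and their traces}

\begin{proposition}\label{prop:strong}
We have $f_n\to f$ in $C([0,T];L^1_2)$. The traces converge in $L^1((0,T)\times\R^3,\jv^2|v_1|\dd t\dd v)$, and
\begin{equation}\label{eq:Qconv}
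\frac{Q_n}{1+f_n}\to\frac{Q(f)}{1+f}\quad\text{in }L^1((0,T)\times\calO).
\end{equation}
\end{proposition}

\begin{proof}
$\bullet$ (Estimate along characteristics) Set $z_{nm}=(\T|f_n-f_m|)_+$. The equations give
\[
z_{nm}\le\min\big\{|Q_n|+|Q_m|,\ |\nu_nM_n-\nu_mM_m|+|\nu_n-\nu_m|f_m\big\}.
\]
Use the second bound and \eqref{eq:good} on $G_j$. Outside $G_j$, use the first bound, Lemma \ref{lem:ren}, and \eqref{eq:bad}. It follows that
\begin{equation}\label{eq:z}
\frac{z_{nm}}{1+f_n+f_m}\to0\quad\text{in }L^1((0,T)\times\calO)\quad\text{as }n,m\to\infty .
\end{equation}

Parametrize the maximal characteristic segments $\gamma$ in $[0,T]\times\ov\calO$ by their starting points. Let $\mu$ be the measure $\mathrm dx\dd v$ on $\{t=0\}$ and $|v_1|\dd t\dd v$ on the incoming boundary. Then $\int(\int_\gamma\phi\dd t)\dd\mu$ is the integral of $\phi$ over $(0,T)\times\calO$. We have
\[
\sup_\gamma\log(1+f_n)\le f_n^{\rm start}+\int_\gamma\frac{|Q_n|}{1+f_n}\dd t,
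\]
so $\mu\{\sup_\gamma f_n>K\}\le C/\log K$. Together with \eqref{eq:z}, this shows that
\[
r_{nm}(\gamma):=\int_\gamma z_{nm}\dd t\to0\quad\text{in $\mu$-measure}.
\]

\medskip\noindent
$\bullet$ (Convergence in the bulk) Fix $t\le T$. Follow each segment which starts before time $t$ until time $t$ or until it leaves the slab. Then
\[
|f_n-f_m|^{\rm end}\le|f_n-f_m|^{\rm start}+\min\{r_{nm},(f_n+f_m)^{\rm end}\}.
\]
The $\mu$-integral of the last term tends to zero uniformly in $t$. Indeed, the contributions of $\{|v|>R\}$ and $\{(f_n+f_m)^{\rm end}>K\}$ are uniformly small for large $R$ and $K$, by \eqref{eq:apriori} and Proposition \ref{prop:trace}. What remains is at most $\int_{|v|\le R}\min\{r_{nm},K\}\dd\mu$, which tends to zero. Therefore
\[
\|(f_n-f_m)(t)\|_{L^1}+\sum_b\int_0^t\!\!\int n_bv_1|f_{n,b}-f_{m,b}|\dd v\dd\tau\le\|f_0^n-f_0^m\|_{L^1}+o(1).
\]
The wall term is nonnegative for \textbf{(Max)}, and it is at least $-o(1)$ for \textbf{(In)}. Thus $(f_n)$ is Cauchy in $C([0,T];L^1(\calO))$. Proposition \ref{prop:tails} upgrades this to $C([0,T];L^1_2)$.

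\medskip\noindent
$\bullet$ (Traces and collision terms) If a segment $\gamma$ of duration $|\gamma|>0$ ends on a wall, then
\[
|f_n-f_m|^{\rm end}\le\frac1{|\gamma|}\int_\gamma|f_n-f_m|\dd t+r_{nm}.
\]
Hence the outgoing traces are Cauchy locally in measure. By Propositions \ref{prop:trace} and \ref{prop:tails} and Vitali's theorem, they converge in the weighted space. The boundary conditions give the same for the incoming traces, and these conditions pass to the limit.

Finally, \eqref{eq:good} gives $Q_n\to Q(f)$ in $L^1(G_j\times\R^3)$ for every $j$. Combining this with Lemma \ref{lem:ren} and \eqref{eq:bad}, and recalling that $Q(f)=0$ on $\{\rho=0\}$, we obtain \eqref{eq:Qconv}.
\end{proof}

\subsection{Balance laws, entropy, and removal of the renormalization}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each $f_n$ satisfies \eqref{eq:green} with source $Q_n$. For $\beta\in\mathfrak B$, the function $\beta$ is Lipschitz and $(1+z)\beta'(z)$ is bounded and continuous. Proposition \ref{prop:strong} therefore lets us pass to the limit in every term. Thus $f$ is a renormalized solution.

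\medskip\noindent
(i) The global balances and the local laws for mass and momentum hold for $f_n$. They involve only quantities which converge by Proposition \ref{prop:strong}.

\medskip\noindent
(ii) In \eqref{eq:ent} for $f_n$, the initial entropy, the prescribed incoming entropy fluxes, and the terms containing $\log\frkM_b$ converge. By \eqref{eq:neg} and the weighted convergence, Fatou's lemma applies to the entropy at time $t$ and to the outgoing entropy fluxes. It also applies to $\mathscr E_b$, and to $\mathscr D$ on $\{\rho>0\}$, since their integrands are nonnegative and lower semicontinuous.

\medskip\noindent
(iii) Let $Y_n=\int Q_n\varphi\dd v$. Subtracting the first-order Taylor polynomial of $\varphi$ at $v=u_n$, we find
\[
|Y_n|\le C\min\Big\{\nu_n\rho_n,\ \int|v-u_n|^2|Q_n|\dd v\Big\}.
\]
For $\e\le1$, estimates \eqref{eq:dev2} and \eqref{eq:thermal} and the Cauchy--Schwarz inequality give
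\begin{equation}\label{eq:coldweak}
\iint\one_{\{\theta_n\le\e\}}\int|v-u_n|^2|Q_n|\dd v\le C\big(\e^{(1-\kappa_-)/2}+\e\big).
\end{equation}
Since $\kappa_-<1$, this bound and Corollary \ref{cor:ui} show that $(Y_n)$ is controlled by the density. By \eqref{eq:bad} and the convergence on each $G_j$, we get $Y_n\to\int Q(f)\varphi\dd v$ in $L^1(\Omega_T)$. Hence \eqref{eq:green} with $\beta(z)=z$ passes to the limit.

On $\{\theta_n>1\}$ we have $\int|v-u_n|^2|Q_n|\dd v\le6\nu_n\rho_n\theta_n$. Together with \eqref{eq:thermal}, \eqref{eq:coldweak} for $\e=1$, and Fatou's lemma, this gives $|v-u|^2Q(f)\in L^1$.

\medskip\noindent
(iv) Let $\mathcal N_n=\iint\nu_n\rho_n$, which is finite for each $n$. By \eqref{eq:dev2},
\[
\|Q_n\|_{L^1}\le C\big(1+\sqrt{\mathcal N_n}\big).
\]
The same estimate provides $c_0>0$ such that $\|f_n-M_n\|_{L^1(\R^3)}\le\rho_n/10$ on $\{D_n\le c_0\rho_n\}$. On this set, each of the two half-spaces $\{\pm(v_1-u_{n,1})>\sqrt{\theta_n}\}$ carries $f_n$-mass at least $\rho_n/20$. Since $\nu_n\le C(1+\rho_n\sqrt{\theta_n})$, it follows that almost everywhere in $\Omega_T$,
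\[
\nu_n\rho_n\le C\rho_n+C\nu_nD_n+C\iint_{\R^6}|v_1-v_1'|f_n(v)f_n(v')\dd v\dd v' .
\]
Lemma \ref{lem:cross}, with $p=f_n$ and $q=|Q_n|$, gives $\mathcal N_n\le C(1+\sqrt{\mathcal N_n})$. Thus $\mathcal N_n\le C$, and Fatou's lemma yields $\iint\nu\rho<\infty$. This integral is the $L^1$ norm of both $\nu M[f]$ and $\nu f$.
\end{proof}

\appendix

\section{Existence of the approximate solutions}\label{app}

The construction follows \cite[Appendix A]{CS26}. We add a Gaussian bound, which justifies the computations in the text.

\begin{proposition}\label{prop:approx}
For each $n$, the problem with rate $\nu_n$ and data $f_0^n,g_b^n$ has a solution $f_n\in C([0,\infty);L^1_2)$. It is positive and absolutely continuous along almost every closed characteristic segment. There is $a_n>0$ such that $f_n\le C_{n,T}e^{-a_n|v|^2}$ on $[0,T]\times\ov\calO$ for every $T$, traces included.
\end{proposition}

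\begin{proof}
Constants in this proof may depend on $n$. First consider the linear problem $\T p+\lambda p=q$, with $\lambda\ge0$, nonnegative data, and $0\le q\in L^1(0,T;L^1_2)$. Starting from zero, solve along characteristics repeatedly, computing the incoming trace at Maxwell walls from the preceding iterate. The iterates increase, so each satisfies \textbf{(Max)} with $\le$. By \eqref{eq:wall} and Gr\"onwall's lemma, their weighted norms and fluxes are bounded in terms of $q$ and the data. Their limit solves the problem, and the characteristic formula shows that it belongs to $C([0,T];L^1_2)$. The same estimate, applied to the positive part of a difference, gives comparison and Lipschitz dependence on $q$.

As functions of mass, momentum, and energy, both $\nu_n$ and $\nu_nM\in L^1(\R^3,\jv^2\dd v)$ are Lipschitz with compact support. On that support $\int\jv^2f\dd v$ is bounded. Hence $f\mapsto Q_n(f)$ is Lipschitz on the nonnegative cone of $L^1_2$. For $\lambda=\sup\nu_n$, the function $\lambda f+Q_n(f)$ is nonnegative. Picard iteration for
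\[
\T f+\lambda f=\lambda f+Q_n(f)
\]
therefore gives a global nonnegative solution $f_n$.

The initial and inflow data are positive, and $\T f_n\ge-\lambda f_n$. At any time, sufficiently slow outgoing particles lie on characteristics issued from $\{t=0\}$. Thus $J_b>0$ at Maxwell walls, and positivity follows.

Choose $a_n\in(0,1]$ and $C_1$ such that, with $\mathfrak G=e^{-a_n|v|^2}$, the data, the wall Maxwellians, and all possible values of $\nu_nM$ are bounded by $C_1\mathfrak G$. Let $\tau_-(x,v)$ be the backward exit time from $I$, and set
\[
p=\mathfrak G\big(C_1(1+t)+C_2e^{\Lambda(t-\tau_-)}\big).
\]
Then $\T p=C_1\mathfrak G\ge\T f_n$, and $p$ dominates the data. At a wall, $\tau_-=0$ for incoming velocities and $\tau_-=1/|v_1|$ for outgoing ones. So the incoming value of $p$ dominates the reflected outgoing value. The outgoing mass flux of $p$ is at most $C(1+T)+C_2e^{\Lambda t}o(1)$ as $\Lambda\to\infty$. Taking $\Lambda$ and then $C_2$ large, we see that $p$ satisfies \textbf{(Max)} with $\ge$ on $[0,T]$. Comparison gives $f_n\le p$.
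\end{proof}

\end{document}
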